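\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vac}{\mathbf{1}}

\title{\bf Vertex tensor categories and fusion rules for $N=1$ superconformal algebras in both sectors and at all central charges}
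\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a braided tensor category of Neveu-Schwarz and Ramond modules for every strongly finitely generated $N=1$ superconformal vertex operator superalgebra of CFT type. For the universal $N=1$ algebra we describe this category and find the fusion rules of Kac modules at every central charge. The category is rigid, and obeys a Verlinde formula, exactly when the central charge is not that of a minimal model.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

An $N=1$ superconformal field theory has two sectors, the Neveu-Schwarz sector and the Ramond sector. Both are needed in superstring theory, and modular transformations mix them. Many theories of interest, among them the logarithmic superconformal models, are moreover not rational. One therefore wants a tensor category which contains both sectors and exists at every central charge, together with its fusion rules.

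Huang and Milas \cite{HM} constructed vertex tensor categories of Neveu-Schwarz modules for the $N=1$ minimal models and for extensions of their tensor products. Creutzig, McRae, Orosz Hunziker and Yang \cite{CMOY} extended this to the $C_1$-cofinite Neveu-Schwarz modules for the universal algebra $V_c$, for all $c=\frac{15}{2}-3(t+t^{-1})$. They found the fusion rules for $t\notin\Q$ and for $t=1$. Huang \cite{H} has since constructed the tensor category of $C_1$-cofinite modules for any vertex operator algebra. McRae \cite{Mc2}, building on \cite{EP}, has proved a general rigidity theorem which covers the Neveu-Schwarz category of $V_c$ whenever $V_c$ is simple.

Two problems posed in \cite{CMOY} are not addressed by these theorems: the Ramond sector, and the fusion rules for the remaining rational $t$. For the logarithmic models, Canagasabey, Rasmussen and Ridout \cite{CRR}, \cite{CR} predicted the fusion rules from a conjectural Verlinde formula. As for twisted modules in general, McRae \cite{Mc1} reduced the construction of their tensor category to that of a suitable tensor category for the fixed-point subalgebra. Xu \cite{X} and Riesen \cite{R} constructed such categories for strongly rational algebras, and Tan \cite{T} derived differential equations for intertwining operators among $C_1$-cofinite twisted modules.

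In this paper we solve both problems. Let $V$ be any strongly finitely generated $N=1$ superconformal vertex operator superalgebra of CFT type. We prove that its $C_1$-cofinite Neveu-Schwarz and Ramond modules form a braided tensor category (Theorem \ref{main1}). No rationality, $C_2$-cofiniteness or simplicity is assumed. For $V_c$ and every $c$, we show that the $C_1$-cofinite Ramond modules are the modules of finite length with no Verma composition factor (Theorem \ref{length}), and that the Kac modules of both sectors fuse according to the Clebsch-Gordan rule of $\mathfrak{sl}_2\times\mathfrak{sl}_2$ (Theorem \ref{main2}). Finally, the category is rigid if and only if $c$ is not a minimal central charge. In that case the Verlinde formula
$$N_{W_1\boxtimes W_2}\,N_{V_c}=N_{W_1}\,N_{W_2}$$
holds for all objects, where $N_W$ is a transform of the character of $W$ (Theorem \ref{main3}). The last two results go beyond \cite{CMOY} and \cite{Mc2} even in the Neveu-Schwarz sector. They give the composition factors of tensor products up to parity reversal; we do not determine their indecomposable structure.

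There are three main steps. The first shows that $C_1$-cofiniteness descends to the even subalgebra, so that \cite{H} and \cite{Mc1} apply. Statements of this kind go back to Miyamoto's work on orbifolds \cite{Mi2} (see also \cite{ALY}); our proof is a degree bound for a correlation function of three odd fields. The second is the study of Ramond modules. We forget the $\Z_2$-grading, which avoids the non-injective maps between Verma modules noted in \cite{CMOY}, and we use symbols and growth of characters, in the spirit of \cite{BFM} and \cite{GK}. The third is a passage to the limit from irrational $t$, which a sharp form of the estimate of Nahm \cite{N} and Miyamoto \cite{Mi1} shows to give the whole tensor product. Continuation in $t$ was used for a single correlation function in \cite{CMOY}.

Section 1 contains definitions and the two general theorems that we quote. Section 2 treats the representations of $V_c$. The cofiniteness results are proved in Section 3, the tensor categories are constructed in Section 4, and the fusion rules are found in Section 5. An example is worked out in the appendix (Section 6).

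\section{$N=1$ superconformal vertex operator superalgebras and their two sectors}

All our vertex operator superalgebras are of CFT type: $V=\coprod_{n\in\N/2}V_{(n)}$ with $V_{(0)}=\C\vac$, and the even and odd parts $V^0$ and $V^1$ consist of the integral and the nonintegral weights. We write $U=V^0$, and $V_+$, $U_+$ for the parts of positive weight. The parity of $v$ is $|v|\in\{0,1\}$, and $\sigma$ is the parity involution.

\begin{defn}
{\rm $V$ is {\it $N=1$ superconformal} if it is equipped with $\tau\in V_{(3/2)}$ such that $L_n=\omega_{n+1}$ and $G_r=\tau_{r+1/2}$ satisfy the Virasoro relations of central charge $c$ and
\begin{equation}\label{rel}
[L_m,G_r]=\left(\tfrac m2-r\right)G_{m+r},\qquad
[G_r,G_s]=2L_{r+s}+\tfrac c3\left(r^2-\tfrac14\right)\delta_{r+s,0}.
\end{equation}}
\end{defn}

In particular $\tau_0\tau=2\omega$ and $\tau_2\tau=\frac{2c}{3}\vac$.

A {\it module of sector} $\ep\in\{0,1\}$ is a $\Z_2$-graded $\sigma^\ep$-twisted module $W=\coprod_{h\in\C}W_{[h]}$ whose generalized $L_0$-eigenspaces $W_{[h]}$ are finite-dimensional and vanish for $\operatorname{Re}h\ll0$. Sector $0$ is the Neveu-Schwarz sector and sector $1$ the Ramond sector. The modes $v_n$ are indexed by $n\in\ep|v|/2+\Z$, and for $l\in\Z$ they satisfy
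\begin{multline}\label{borch}
\sum_{i\ge0}\binom mi(u_{l+i}v)_{m+n-i}\\
=\sum_{i\ge0}(-1)^i\binom li\left(u_{m+l-i}v_{n+i}-(-1)^{l+|u||v|}v_{n+l-i}u_{m+i}\right).
\end{multline}
We write $\overline W=\prod_hW_{[h]}$, $W'$ for the contragredient, $\Pi W$ for the parity reversal, and $\ch W=\sum_h\dim W_{[h]}z^h$. Inequalities between weights refer to their real parts.

Let $C_1(W)$ be the span of the $v_nw$ with $v\in V_+$ and $n\le-1$, and let $C_1^U(W)$ be the span of those with $v\in U_+$. We call $W$ {\it $C_1$-cofinite} if $\dim W/C_1(W)<\infty$. Its weights then lie in finitely many sets $h+\N/2$. Let $\cC^\ep(V)$ be the category of $C_1$-cofinite modules of sector $\ep$ with even homomorphisms, and put $\cC(V)=\cC^0(V)\oplus\cC^1(V)$.

\begin{defn}
{\rm Let $W_1,W_2,W_3$ have sectors $\ep_1,\ep_2$ and $\ep_1+\ep_2$ modulo $2$. For $v\in V$, $m\in\ep_2|v|/2+\Z$ and $n\in\ep_1|v|/2+\Z$, put
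\begin{multline*}
\Delta_{m,n}(v)(w_1\otimes w_2)=\sum_{i\ge0}\binom mi v_{n+i}w_1\otimes w_2\\
+(-1)^{|v||w_1|}e^{\pi\sqrt{-1}\,n}\sum_{i\ge0}(-1)^i\binom ni w_1\otimes v_{m+i}w_2 .
\end{multline*}
An {\it intertwining map} is an even linear map $I:W_1\otimes W_2\to\overline{W_3}$ such that
\begin{equation}\label{jac}
\sum_{i\ge0}(-1)^i\binom ni v_{m+n-i}\circ I=I\circ\Delta_{m,n}(v)
\end{equation}
for all $v,m,n$. It is {\it surjective} if the homogeneous components of its values span $W_3$.}
\end{defn}

This is the Jacobi identity for a twisted intertwining operator evaluated at $1$. Since $L_0\circ I=I\circ\Delta_{1,0}(\omega)$, the projection of a surjective $I$ to any finite sum of weight spaces is onto.

For a vertex operator algebra $U$, let $\cC_1(U)$ be the category of $C_1$-cofinite grading-restricted generalized $U$-modules.

\begin{thm}[Huang \cite{H}]\label{huang}
$\cC_1(U)$ is a vertex tensor category. In particular it is a braided monoidal category with twist $e^{2\pi\sqrt{-1}L_0}$, whose product $\boxtimes_U$ represents intertwining maps.
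\end{thm}

This category has cokernels, and $\boxtimes_U$ preserves them by its universal property.

\begin{thm}[McRae \cite{Mc2}]\label{mcrae}
If $U$ is simple and self-contragredient and $\cC_1(U)$ is closed under contragredients, then $\cC_1(U)$ is an abelian ribbon category, with duals given by contragredients.
\end{thm}

\section{Universal $N=1$ superconformal vertex operator superalgebras}

In this section we recall what we need about the Neveu-Schwarz sector, and then determine the $C_1$-cofinite Ramond modules.

Let $\fg$ be the Lie superalgebra defined by (\ref{rel}), with $r\in\Z+\frac12$ in sector $0$ and $r\in\Z$ in sector $1$. The modules for the universal algebra $V_c$ in either sector are the $\Z_2$-graded, grading-restricted $\fg$-modules of central charge $c$ \cite{KW}, \cite{L2}. We write $\cC_c=\cC(V_c)$ and $\cC_c^\ep=\cC^\ep(V_c)$. Let $\cU(\cdot)$ denote enveloping algebras and $\fg_-$ the span of the negative modes. Put
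$$\fn=\operatorname{span}\{\omega_n,\tau_n\mid n\le-1\}=\operatorname{span}\{L_{-j},G_{-r}\mid j\ge2,\ r\ge3/2\}.$$
In sector $1$ we also use the subalgebras
$$\fn^+=\fn+\C G_{-1},\qquad \fm=\operatorname{span}\{L_{-j-1},G_{-j}\mid j\ge2\}.$$

Write $c=\frac{15}2-3(t+t^{-1})$ with $t=\beta^2$. For $r,s\in\Z$ and $\ep\equiv r-s$ modulo $2$, put
$$\lambda_{r,s}=\frac{r\beta-s\beta^{-1}}{\sqrt8},\qquad h_{r,s}=\lambda_{r,s}^2-\lambda_{1,1}^2+\frac{\ep}{16}.$$
For $\ep=1$ this equals $\lambda_{r,s}^2+c/24$. We call $c$ {\it minimal} if $t=p/q$ with integers $p,q\ge2$ such that $p-q$ is even and $(p-q)/2$ is prime to $q$. Thus $0$ is minimal. If $c$ is not minimal, then $t\notin\Q$, or $t\in\Q_{<0}$, or $t^{\pm1}$ is an odd positive integer.

\begin{prop}\label{known}
\begin{enumerate}
\item {\rm\cite{CMOY}} The objects of $\cC_c^0$ are the modules of finite length whose composition factors have lowest weights $h_{r,s}$ with $r,s\ge1$ and $r-s$ even. For $t\notin\Q$ this category is semisimple.
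\item {\rm\cite{As}, \cite{IK}} For such $r,s$, the Neveu-Schwarz Verma module of lowest weight $h_{r,s}$, with generator $v$, has a unique singular vector of the form $G_{-1/2}^{rs}v+\cdots$. The quotient by the submodule it generates is simple if $t\notin\Q$, or if $t$ is an odd positive integer and $s\le t$.
\item {\rm\cite{As}, \cite{IK}} $V_c$ is simple unless $c$ is minimal. For minimal $c$ it has exactly one nonzero proper ideal $J_c$, whose lowest weight is $(p-1)(q-1)/2$.
\item {\rm\cite{Ad}, \cite{BMRW}} $V_c/J_c$ has finitely many simple modules in each sector. Those of sector $0$ have lowest weights $h_{r,s}$ with $0<r<q$ and $0<s<p$.
\end{enumerate}
\end{prop}

\begin{lemma}
For every $V_c$-module $W$ we have $C_1(W)=\fn W$.
\end{lemma}
\pf
We show by induction on $\wt v$ that $v_nW\subset\fn W$ for $v\in V_+$ and $n\le-1$. We may take $v=u_{-k}v'$ with $u\in\{\omega,\tau\}$ and $k\ge1$. Apply (\ref{borch}) to $u,v'$ with indices $l=-k$, $m=-\ep|u|/2$ and $n-m$. Every term other than $v_n$ begins either with an element of $\fn$ or with a mode of index less than $-1$ of a vector of smaller weight.
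\epf

In the Ramond sector it is convenient to allow {\it ungraded} modules, that is, to drop the $\Z_2$-grading. For $\lambda\in\C$ let $M(\lambda)$ be the ungraded Verma module. It is freely generated over $\cU(\fg_-)$ by a vector $v$ killed by the positive modes, with $G_0v=\lambda v$ and hence $L_0v=(\lambda^2+c/24)v$. Let $L(\lambda)$ be its simple quotient. Every nonzero ungraded module has some $L(\lambda)$ as a subquotient.

If $W$ is ungraded and $W^\sigma$ is obtained by changing the signs of the $G_r$, then $\widetilde W=W\oplus W^\sigma$ is $\Z_2$-graded by the involution exchanging the summands. The simple graded modules are $\widetilde{L(\lambda)}\cong\Pi\widetilde{L(\lambda)}$ for $\lambda\ne0$, together with $L(0)$ and $\Pi L(0)$. So in both sectors a simple module is determined up to $\Pi$ by its lowest weight.

Let $a(n)$ be the dimension of the level $n$ subspace of $M(\lambda)$. The determinant of the contravariant form on this subspace is a nonzero constant times
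\begin{equation}\label{det}
\prod_{r,s\ge1,\ r-s\ \rm odd,\ rs\le2n}(\lambda^2-\lambda_{r,s}^2)^{a(n-rs/2)}
\end{equation}
(see \cite{KWak}, \cite{IK}).

\begin{lemma}\label{symb}
\begin{enumerate}
\item A singular vector of level $n$ in $M(\lambda)$ which is an eigenvector of $G_0$ contains $L_{-1}^nv$ with nonzero coefficient.
\item If $W$ is a quotient of $M(\lambda)$ by a nonzero submodule, then $\dim W/\fn W<\infty$.
\item If in addition $\cU(\fn)v\subset W$ is not free, then $\dim W/\fm W<\infty$.
\end{enumerate}
\end{lemma}
\pf
Let $A_k=\C[\ell_j\mid j\ge k]\otimes\Lambda[g_j\mid j\ge k]$. The associated graded space of $M(\lambda)$ for the Poincar\'e-Birkhoff-Witt filtration is $A_1$, where $\ell_j$ and $g_j$ are the symbols of $L_{-j}$ and $G_{-j}$. For $n>0$, the modes $L_n$ and $G_n$ act by the superderivations
\begin{gather*}
L_n\ell_j=(n+j)\ell_{j-n},\qquad L_ng_j=(\tfrac n2+j)g_{j-n},\\
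G_n\ell_j=(n+\tfrac j2)g_{j-n},\qquad G_ng_j=2\ell_{j-n},
\end{gather*}
where variables of index less than $1$ are zero. The mode $G_0$ acts by the analogous superderivation plus $\lambda$ times the parity involution. These operators descend to $A_2=A_1/(\ell_1,g_1)$.

Let $k\in\{1,2\}$, and let $f\in A_k$ be killed by all positive modes. Suppose that the largest index $j$ of a variable in $f$ exceeds $k$, and put $n=j-k$. Then
$$(n+j)\ell_k\frac{\partial f}{\partial\ell_j}+(\tfrac n2+j)g_k\frac{\partial f}{\partial g_j}=0,\qquad
(n+\tfrac j2)g_k\frac{\partial f}{\partial\ell_j}+2\ell_k\frac{\partial f}{\partial g_j}=0.$$
Multiplying the second equation by $g_k$ gives $g_k\,\partial f/\partial g_j=0$. The first then gives $\partial f/\partial\ell_j=0$, and the second gives $\partial f/\partial g_j=0$, a contradiction. So a homogeneous such $f$ has the form $a\ell_k^n+b\ell_k^{n-1}g_k$. We also have
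\begin{equation}\label{g0}
G_0(\ell_k^{n-1}g_k)=2\ell_k^n-\lambda\ell_k^{n-1}g_k.
\end{equation}
Applied to the symbol of a singular vector, this proves part 1, since by (\ref{g0}) $f$ is not an eigenvector of $G_0$ when $a=0$.

Now let $\mathcal I$ be a nonzero weight-graded left ideal of $A_k$ stable under the nonnegative modes. A nonzero element $f$ of least weight in $\mathcal I$ has the form above. If $a\ne0$, multiply it by $a\ell_k-bg_k$; if $a=0$, use (\ref{g0}). In either case $\mathcal I$ contains a power of $\ell_k$.

Take for $\mathcal I\subset A_1$ the symbols of the kernel of $M(\lambda)\to W$. Then $\ell_1$ is nilpotent on $A_1/\mathcal I$, which gives part 2. Under the hypothesis of part 3 the image of $\mathcal I$ in $A_2$ is nonzero, so $\ell_2$ is nilpotent on $A_1/\mathcal I$ as well. This gives part 3.
\epf

We now define the {\it Kac modules} $K_{r,s}=K_{r,s}(\beta)$ for $r,s\ge1$. For $r-s$ even, $K_{r,s}$ is the quotient in Proposition \ref{known}(2), with $v$ even. In particular $K_{1,1}=V_c$.

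Let $r-s$ be odd. For $t\notin\Q$, (\ref{det}) shows that $M(\lambda_{r,s})$ has a singular vector of level $rs/2$ with $G_0$-eigenvalue $\pm\lambda_{r,-s}$. Fix a sign which occurs for infinitely many $\beta$. The existence of such a vector is a Zariski closed condition on $\beta\in\C^\times$, so it holds for all $\beta$. By Lemma \ref{symb}(1) there is a unique such vector $u=L_{-1}^{rs/2}v+\cdots$. Define
$$K_{r,s}=\widetilde{Q},\qquad Q=M(\lambda_{r,s})/\cU(\fg_-)u.$$

In both sectors the normalized singular vector $u$ is, for every $\beta\in\C^\times$, the unique solution of a linear system over $\C[\beta^{\pm1}]$. Its coefficients are therefore Laurent polynomials in $\beta$. Put
$$P_0=\prod_{n\ge1}\frac{1+z^{n-1/2}}{1-z^n},\qquad P_1=\prod_{n\ge1}\frac{1+z^n}{1-z^n}.$$

\begin{prop}\label{kac}
Let $\ep$ be the sector of $K_{r,s}$.
\begin{enumerate}
\item $K_{r,s}$ is free of rank $2^\ep rs$ over $\cU(\fn)$, and for $\ep=1$ it is free of rank $rs$ over $\cU(\fn^+)$. Its character is
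$$\ch K_{r,s}=2^\ep z^{\ep/16-\lambda_{1,1}^2}P_\ep\cdot\left(z^{\lambda_{r,s}^2}-z^{\lambda_{r,-s}^2}\right).$$
\item The $K_{r,s}(\beta)$ can be identified with one superspace, on which the action of $\fn$ (and of $\fn^+$) is independent of $\beta$ and all modes have matrix entries in $\C[\beta^{\pm1}]$.
\item For $t\notin\Q$, $K_{r,s}$ is simple.
\end{enumerate}
\end{prop}
\pf
Let $(\fn',T,N)$ be $(\fn,G_{-1/2},rs)$ for $\ep=0$ and $(\fn^+,L_{-1},rs/2)$ for $\ep=1$. Then $\fn'$ is an ideal of $\fg_-$, the Verma module is free over $\cU(\fn')$ on the vectors $T^kv$, and
$$T^ju\in T^{N+j}v+\sum_{k<N+j}\cU(\fn')T^kv.$$
So $u$ generates a Verma submodule, and the quotient is free over $\cU(\fn')$ on the $T^kv$ with $k<N$. Parts 1 and 2 follow.

For $\ep=0$, part 3 is Proposition \ref{known}(2). For $\ep=1$, the determinant (\ref{det}) vanishes at $\lambda_{r,s}\neq0$ to order exactly $a(n-rs/2)$. This bounds the corank of the form, so the radical is $\cU(\fg_-)u$.
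\epf

\begin{lemma}\label{small}
If $W=L(\lambda)$ and $\dim W/\fm W<\infty$, then $c$ is minimal and $J_c$ acts as zero on $W$.
\end{lemma}
\pf
Let $S\subset V_c$ be the space of vectors killed by $L_n$ for $n\ge3$ and by $G_r$ for $r\ge5/2$. It is the graded dual of $V_c'/\fm^0V_c'$, where $\fm^0$ is spanned by the opposite modes. Since
$$\ch V_c'=\frac{1+z^{3/2}}{1-z^2}\,\ch\cU(\fm^0),$$
letting $z\to1^-$ shows that $V'_c$ is not finitely generated over $\cU(\fm^0)$. So the even or the odd part of $S$ is infinite-dimensional.

For $v$ in that part put $\phi_v(w'\otimes w)=\langle w',Y(v,1)w\rangle$. Here $W'$ is the graded dual, on which $L_n$ and $G_n$ act as the transposes of $L_{-n}$ and $G_{-n}$. By (\ref{borch}), $Y(v,1)$ supercommutes with
\begin{equation}\label{loc}
\sum_{i=0}^4(-1)^i\binom4iL_{k+i}\quad\mbox{and}\quad\sum_{i=0}^3(-1)^i\binom3iG_{k+i}\qquad(k\in\Z).
\end{equation}
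The module $W'$ is simple and has the character of $W$, so it is not a Verma module. By Lemma \ref{symb}(2) there are finite-dimensional weight-graded spaces $E,E'$ with $W=E+\fm W$ and $W'=E'+\fn W'$.

We claim that $\phi_v$ is determined by its restriction to $E'\otimes E$. If $w=L_kw_1$ with $k\le-3$, or $w=G_kw_1$ with $k\le-2$, then (\ref{loc}) expresses $\phi_v(w'\otimes w)$ through values at tensors of smaller total weight. If $w'=L_{-j}w_1'$ or $w'=G_{-j}w_1'$ with $j\ge2$, use (\ref{loc}) with $k=j-4$ or $k=j-3$, respectively. All the resulting tensors have smaller total weight, with one exception in the case of $L_{-2}$, where the total weight is the same and the first factor has smaller weight. The claim follows by induction.

Hence $Y(v,1)=0$ on $W$ for some $v\ne0$. By (\ref{borch}) and descending induction on $l$, also $Y(u_lv,1)=0$ for all $u$ and $l$. So $Y(\cdot,1)$ vanishes on a nonzero ideal. Ideals are graded by weight, so this ideal annihilates $W$. Now apply Proposition \ref{known}(3).
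\epf

\begin{thm}\label{length}
For every $c$, a Ramond $V_c$-module is $C_1$-cofinite if and only if it has finite length and its composition factors have lowest weights $h_{r,s}$ with $r,s\ge1$ and $r-s$ odd. In particular $\cC_c$ is abelian and closed under contragredients.
\end{thm}
\pf
By (\ref{det}), the condition on the weights says that no ungraded composition factor is a Verma module. It is sufficient by Lemma \ref{symb}(2), since $W\mapsto W/\fn W$ is right exact.

For the converse, evaluate characters at $0<z<1$, replacing weights by their real parts, and put
$$\gamma(W)=\liminf_{z\to1^-}\frac{\ch W}{\ch\cU(\fn)}.$$
If $W$ is $C_1$-cofinite, then $\gamma(W)\le\dim W/\fn W$. Consider a strictly increasing chain $0=W_0\subset\dots\subset W_n=W$ of ungraded submodules, and choose a simple subquotient $L^{(i)}$ of each $W_i/W_{i-1}$. Then $\sum_i\gamma(L^{(i)})\le\gamma(W)$. Since $\gamma(M(\lambda))=\infty$, no $L^{(i)}$ is a Verma module.

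If the lowest weight vector of $L^{(i)}$ generates a free $\cU(\fn)$-module, then $\gamma(L^{(i)})\ge1$. This happens for at most $\dim W/\fn W$ indices. By Lemmas \ref{symb}(3) and \ref{small} and Proposition \ref{known}(4), the remaining $L^{(i)}$ have lowest weights in a finite set depending only on $c$. At most $\dim W_{[h]}$ of them have lowest weight $h$. So $n$ is bounded. The last assertion follows from this description and Proposition \ref{known}(1).
\epf

\section{Correlation functions and cofiniteness}

In this section we prove that $C_1$-cofiniteness descends to the even subalgebra. We then bound the size of the target of an intertwining map.

Let $V$ be a strongly finitely generated $N=1$ superconformal vertex operator superalgebra. By skew-symmetry there is a finite-dimensional graded subspace $S\subset V^1$ with
\begin{equation}\label{gen}
V^1=S+L_{-1}V^1+C_1^U(V^1).
\end{equation}

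\begin{lemma}\label{span}
Let $W$ be a module of either sector, and let $E$ be a finite-dimensional graded subspace with $W=E+C_1(W)$. Then $W$ equals
$$X=E+\operatorname{span}\{v_ne\mid v\in S,\ e\in E,\ n\mbox{ arbitrary}\}+C_1^U(W).$$
\end{lemma}
\pf
We show that $v_nw\in X$ for all homogeneous $v\in V_+$ and $w\in W$, by induction on $\nu=\wt v+\wt w$. Since $W=E+C_1(W)$, the induction hypothesis implies that $X$ contains all vectors of weight less than $\nu$. This settles the case $n>-1$. If $n\le-1$ and $v$ is even, then $v_nw\in C_1^U(W)$.

So let $v$ be odd and $n\le-1$. We may assume that $w\in E$, or that $w=u_mw_1$ with $u\in V_+$ and $m\le-1$. In the second case $\wt u+\wt w_1\le\wt w$.

Suppose $w=u_mw_1$ with $u$ even. Then
$$v_nw=u_mv_nw_1+\sum_{i\ge0}\binom ni(v_iu)_{m+n-i}w_1.$$
The first term is in $C_1^U(W)$, and the induction hypothesis covers the others.

Suppose $w=u_mw_1$ with $u$ odd. Put $a=\ep/2$ and $l=n-a$. By (\ref{borch}),
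\begin{multline*}
\sum_{i\ge0}\binom ai(v_{l+i}u)_{a+m-i}w_1\\
=\sum_{i\ge0}(-1)^i\binom li\left(v_{n-i}u_{m+i}w_1+(-1)^lu_{m+l-i}v_{a+i}w_1\right).
\end{multline*}
The vectors $v_{l+i}u$ are even and $a+m\le-1$, so the left side is in $C_1^U(W)+\C w_1\subset X$. On the right, every term except $v_nu_mw_1$ has a smaller value of $\nu$.

Finally suppose $w\in E$, and use (\ref{gen}). The case $v\in S$ is trivial. If $v=L_{-1}v'$, then $v_nw=-nv'_{n-1}w$ has smaller $\nu$. If $v=u_{-1}v'$ with $u\in U_+$, then
$$v_nw=\sum_{i\ge0}(u_{-1-i}v'_{n+i}w+v'_{n-1-i}u_iw).$$
The first terms are in $C_1^U(W)$ and the second have smaller $\nu$.
\epf

\begin{thm}\label{descent}
A $V$-module of either sector is $C_1$-cofinite if and only if it is $C_1$-cofinite as a $U$-module. In particular $V$ belongs to $\cC_1(U)$.
\end{thm}
\pf
One implication is trivial. Let $W$ be $C_1$-cofinite, and fix homogeneous $v\in S$ and $e\in E$. By Lemma \ref{span} it suffices to prove the following: if $\operatorname{Re}h$ is large, every functional $\theta$ on $W_{[h]}$ which vanishes on $C_1^U(W)$ also vanishes on the vectors $v_ne$.

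Extend $\theta$ by zero. Choose $k\in\N$ to be an order of mutual locality for $\tau$ and $v$, including each with itself. Choose $l\in\ep/2+\N$ such that $x^lY(\tau,x)e$ and $x^lY(v,x)e$ are power series. Put
$$P=\prod_{i<j}(x_i-x_j)^k\,(x_1x_2x_3)^l\;\theta\big(Y(\tau,x_1)Y(\tau,x_2)Y(v,x_3)e\big).$$
Each of the three fields can be moved to the right, so $P$ is a power series. It is homogeneous of degree $h-\wt e-\wt v-3+3k+3l$, and hence is a polynomial. Weak associativity gives
\begin{multline}\label{assoc}
P(x_2+x_0,x_2,x_3)=x_0^k(x_2+x_0-x_3)^k(x_2-x_3)^k(x_2+x_0)^l(x_2x_3)^l\\
\times\theta\big(Y(Y(\tau,x_0)\tau,x_2)Y(v,x_3)e\big).
\end{multline}
The coefficients of $Y(\tau,x_0)\tau$ lie in $U$. For $u\in U$ and $w\in W$, the series $\theta(Y(u,x_2)w)$ contains no positive power of $x_2$, because $\theta$ kills $C_1^U(W)$. So (\ref{assoc}) has degree at most $2k+2l$ in $x_2$. In other words,
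$$(\partial_{x_1}+\partial_{x_2})^{2k+2l+1}P=0.$$

Reordering the three odd fields only changes the sign of $P$. So the same argument applies to $\partial_{x_1}+\partial_{x_3}$ and $\partial_{x_2}+\partial_{x_3}$. These three vector fields are linearly independent, whence $\deg P\le3(2k+2l)$. As $k$ and $l$ do not depend on $\theta$, we get $P=0$ for large $\operatorname{Re}h$.

The factors in (\ref{assoc}) lie in the integral domain $\C[x_2^{\pm1/2}]((x_3^{1/2}))((x_0))$, so the last one vanishes. Since $\tau_0\tau=2\omega$, we obtain $\theta(L_0v_ne)=0$ for all $n$. For $h\ne0$, the operator $L_0$ is invertible on $W_{[h]}$ and preserves $C_1^U(W)$. Replacing $\theta$ by $\theta\circ L_0^{-1}$ finishes the proof.
\epf

The hypothesis (\ref{gen}), which is all that we used, is also necessary for $V$ to belong to $\cC_1(U)$.

We return to $V_c$. Let $W_1,W_2\in\cC_c$ have sectors $\ep_1\le\ep_2$. Put $\fn_1=\fn$ if $\ep_1=0$, and $\fn_1=\fn^+$ if $\ep_1=1$. Choose finite-dimensional graded subspaces with $W_1=E_1+\fn_1W_1$ and $W_2=E_2+\fn W_2$.

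\begin{lemma}\label{nahm}
We have
$$W_1\otimes W_2=E_1\otimes E_2+\sum_{v\in\{\omega,\tau\}}\ \sum_{m+n\le-1}\Delta_{m,n}(v)(W_1\otimes W_2).$$
For Kac modules, with $E_1,E_2$ spanned by the free generators, the decomposition of a given vector can be chosen with coefficients in $\C[\beta^{\pm1}]$. If there is a surjective intertwining map from $W_1\otimes W_2$ to a module $W_3$, then $\dim W_3/\fn W_3\le\dim E_1\dim E_2$.
\end{lemma}
\pf
For $v\in\{\omega,\tau\}$, let $n_v$ be the largest index with $v_{n_v}\in\fn_1$ on $W_1$, and let $m_v$ be the largest index with $v_{m_v}\in\fn$ on $W_2$. Then $(m_v,n_v)$ is one of $(-1,-1)$, $(-\frac32,-1)$, $(-\frac32,-\frac12)$. In each case $m_v\le n_v\le m_v+1$ and $m_v+n_v+1\le-1$.

For $m\le m_v$, the vector $\Delta_{m,n_v+1}(v)(w_1\otimes w_2)$ is a nonzero multiple of $w_1\otimes v_mw_2$ plus terms of smaller total weight. For $n\le n_v$, the vector $\Delta_{m_v+1,n}(v)(w_1\otimes w_2)$ is $v_nw_1\otimes w_2$ plus terms which have smaller total weight, or the same total weight and a first factor of smaller weight. The decomposition follows by induction. The leading coefficients do not involve $\beta$, which gives the second assertion.

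Compose the intertwining map with the projection to $W_3/\fn W_3$ and then to finitely many of its weight spaces. The composite is onto, and by (\ref{jac}) it kills the image of $\Delta_{m,n}(v)$ for $m+n\le-1$. This gives the bound.
\epf

\section{Vertex tensor categories for $N=1$ superconformal algebras}

\begin{thm}\label{main1}
Let $V$ be a strongly finitely generated $N=1$ superconformal vertex operator superalgebra of CFT type and central charge $c$.
\begin{enumerate}
\item For $W_i\in\cC^{\ep_i}(V)$, $i=1,2$, the intertwining maps from $W_1\otimes W_2$ to objects of $\cC^{\ep_1+\ep_2}(V)$ are represented by an object $W_1\boxtimes W_2$.
\item With this product, $\cC(V)$ is a braided monoidal category with unit $V$.
\item If $c\ne0$, then $W\mapsto W^0$ is a braided monoidal equivalence from $\cC(V)$ to the vertex tensor category $\cC_1(U)$.
\end{enumerate}
\end{thm}
\pf
By Theorems \ref{descent} and \ref{huang}, $V$ is a commutative superalgebra in the braided monoidal category $\cC_1(U)$ \cite{CKM}. By Theorem \ref{descent} and \cite[Section 4]{Mc1}, the objects of $\cC^\ep(V)$ are exactly its $\sigma^\ep$-twisted module objects. Define $W_1\boxtimes W_2$ as the cokernel of the difference of the two actions of $V$ on $W_1\boxtimes_UW_2$.

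It is proved in \cite[Section 2]{Mc1} that this cokernel has sector $\ep_1+\ep_2$, and that the twisted module objects form a braided $\Z_2$-crossed supercategory. Taking the parity involutions as equivariant structures and keeping only even morphisms, we obtain part 2. The ambient category is assumed abelian in \cite{CKM} and \cite{Mc1}, but these constructions need only cokernels preserved by $\boxtimes_U$. Indeed, the structure morphisms are induced on iterated cokernels, and the axioms are verified after composition with the quotient maps (compare \cite{MN}).

A morphism $W_1\boxtimes W_2\to W_3$ is the same as an even $U$-intertwining map $I$ under which the actions of $V$ on $W_1$, $W_2$ and $W_3$ agree. By the description of the associativity and braiding isomorphisms in \cite{CKM}, this means that for $w'\in W_3'$ the series
\begin{gather*}
\langle w',Y(v,x)I(w_1\otimes w_2)\rangle,\qquad
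\langle w',I(Y(v,x-1)w_1\otimes w_2)\rangle,\\
(-1)^{|v||w_1|}\langle w',I(w_1\otimes Y(v,x)w_2)\rangle
\end{gather*}
are the expansions at $\infty$, $1$ and $0$ of one multivalued analytic function on $\C\setminus\{0,1\}$. We compare branches in the upper half plane; the opposite convention composes $I$ with the $\ep_1$-th power of the parity involution of $W_2$. For $m,n$ as in (\ref{jac}), the product of this function with $x^m(x-1)^n$ is rational, and (\ref{jac}) is the residue theorem for it. Conversely, the identities (\ref{jac}) imply that the three series are expansions of such a function. This proves part 1.

Let $c\ne0$ and $J=V^1\boxtimes_UV^1$. The multiplication $\mu:J\to U$ is onto, since $\tau_2\tau=\frac{2c}3\vac$. By the associativity of $V$, the maps $\mu\boxtimes1$ and $1\boxtimes\mu$ from $J\boxtimes_UJ$ to $J$ agree. Apply them to $\mathcal Y(a,x)b$, where $\mathcal Y$ is the canonical intertwining operator, $\mu(a)=0$ and $\mu(b)=\vac$. We get $0=e^{xL_{-1}}a$. So $\mu$ is an isomorphism and $V^1$ is invertible.

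It follows that $V\boxtimes_UW^0\cong W$ for every module object $W$. So the monoidal induction functor $M\mapsto V\boxtimes_UM$ is an equivalence onto the module objects, with inverse $W\mapsto W^0$. The double braiding of $V^1$ with $M$ has the form $1\boxtimes s_M$, where $s_M^2=1$ because $J\cong U$. The two eigenspaces of $s_M$ induce to modules of sectors $0$ and $1$. Thus every module object lies in $\cC(V)$. Induction is braided by \cite[Section 2]{Mc1}, and part 3 follows.
\epf

The algebras of CFT type in the classes considered in \cite{HM} are $C_2$-cofinite. They are therefore strongly finitely generated, and all their modules are $C_1$-cofinite. So Theorem \ref{main1} applies to them, as well as to every $V_c$.

\begin{thm}\label{rigid}
If $c$ is not minimal, then $\cC_c$ is a ribbon category, with duals given by contragredients. If $t\notin\Q$, it is semisimple.
\end{thm}
\pf
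We have $c\ne0$, so $\cC_c\simeq\cC_1(U)$ for $U=V_c^0$. An ideal of $U$ is the even part of the ideal of $V_c$ that it generates, so $U$ is simple. As $U_{(1)}=0$, it is self-contragredient \cite{L1}. Every object of $\cC_1(U)$ has the form $W^0$ with $W\in\cC_c$. Its contragredient is $(W')^0$, which is in $\cC_1(U)$ by Theorems \ref{length} and \ref{descent}. So Theorem \ref{mcrae} applies.

If $t\notin\Q$, the unit is projective by Proposition \ref{known}(1). In a rigid category this makes every object projective.
\epf

In particular, for nonminimal $c$ the product $\boxtimes$ is exact, and the product of two nonzero objects is nonzero.

\section{Fusion rules and the Verlinde formula}

We write $[W]$ for the class of $W$ in the Grothendieck group of $\cC_c$ modulo the relations $[\Pi W]=[W]$. Within a sector, $[W]$ and $\ch W$ determine each other.

\begin{thm}\label{main2}
Let $\beta\in\C^\times$ be arbitrary, and let $K_{r,s}$ and $K_{r',s'}$ have sectors $\ep$ and $\ep'$. Then $K_{r,s}\boxtimes K_{r',s'}$ is free over $\cU(\fn)$, and
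\begin{equation}\label{cg}
[K_{r,s}\boxtimes K_{r',s'}]=2^{\ep\ep'}
\sum_{\substack{r''=|r-r'|+1\\ r+r'+r''\ \rm odd}}^{r+r'-1}\ \
\sum_{\substack{s''=|s-s'|+1\\ s+s'+s''\ \rm odd}}^{s+s'-1}[K_{r'',s''}].
\end{equation}
\end{thm}

We first treat irrational $t$, where the case $\ep=\ep'=0$ is due to \cite{CMOY}.

\begin{lemma}\label{generic}
The formula (\ref{cg}) holds for $t\notin\Q$.
\end{lemma}
\pf
Here $\cC_c$ is semisimple and its simple objects are the $K_{r,s}$ and their parity reversals. Put $X=K_{2,1}=L(\lambda_{2,1})\oplus L(-\lambda_{2,1})$ and $\kappa=\beta/\sqrt2$. Applying $L_1$ and $G_1$ shows that the lowest weight vector $v$ of $L(\lambda_{2,1})$ satisfies
\begin{equation}\label{null}
(L_{-1}-\kappa G_{-1})v=0.
\end{equation}
Let $r-s$ be even, let $w$ be the lowest weight vector of $K_{r,s}$, and let $I$ be an intertwining map from $K_{r,s}\otimes X$ to a simple object $W_3$. The dual of the lowest weight space of $W_3$ is spanned by two functionals $\theta$ with $\theta\circ G_0=\lambda\theta$, the two values of $\lambda$ being nonzero and opposite. Put $a=\theta I(w\otimes v)$.

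The two numbers $a$ determine $I$. Indeed, (\ref{jac}) with $n=0$ moves negative modes from $X$ to $K_{r,s}$. Next, (\ref{jac}) for $\omega$ with $m=1$ and for $\tau$ with $m=\frac12$, in both cases with $n\le0$, reduces $\theta I(w_1\otimes v)$ to a multiple of $a$ by induction on $\wt w_1$. Since $I$ is even, its values on the second summand of $X$ are determined by those on the first. So if both numbers vanish, $I$ is not surjective, and hence is zero.

Put $b=\theta I(G_{-1/2}w\otimes v)$ and $e=\theta I(L_{-1}w\otimes v)$. The identities (\ref{jac}) with $n=0$ give
\begin{gather*}
b=(\lambda-\lambda_{2,1})a,\qquad e=(\lambda^2-\lambda_{2,1}^2-h_{r,s})a,\\
\theta I(w\otimes G_{-1}v)=-b,\qquad \theta I(w\otimes L_{-1}v)=-e.
\end{gather*}
By (\ref{null}), $e=\kappa b$. Since $\lambda_{2,1}-\kappa/2=\lambda_{1,1}$, this reads
$$\left((\lambda-\kappa/2)^2-\lambda_{r,s}^2\right)a=0.$$
So $a=0$ unless $\lambda=\lambda_{r+1,s}$ or $\lambda=-\lambda_{r-1,s}$. At most one of two opposite values of $\lambda$ has this form. Hence the only possible summands of $X\boxtimes K_{r,s}$ are $K_{r\pm1,s}$, each at most once, where $K_{0,s}=0$.

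The object $X$ is self-dual and isomorphic to $\Pi X$. So the multiplicity of a simple Neveu-Schwarz module $S$ in $X\boxtimes W_3$ equals that of $\Pi S$, and both equal the multiplicity of $W_3$ in $X\boxtimes S$. Put $k_{r,s}=2^{-\ep/2}[K_{r,s}]$, where $\ep$ is the sector. We conclude that for all $r,s\ge1$,
$$k_{2,1}k_{r,s}=e_{r-1,s}k_{r-1,s}+e_{r,s}k_{r+1,s},\qquad e_{r,s}\in\{0,1\},\quad e_{0,s}=0.$$

If some $e_{r,1}$ were zero, $X$ would generate a ribbon fusion category. By Vafa's theorem (see \cite{E}), its twist $e^{2\pi\sqrt{-1}h_{2,1}}$ would be a root of unity. But $h_{2,1}=3(2t-1)/16$ is not rational. So all $e_{r,1}=1$, and $k_{r,1}$ is the Chebyshev polynomial of degree $r-1$ in $k_{2,1}$.

If $r$ were minimal with $e_{r,s}=0$, the recursion would give $k_{r+1,1}k_{1,s}=0$, which is impossible by rigidity. So all $e_{r,s}=1$ and $k_{r,s}=k_{r,1}k_{1,s}$. Replacing $\beta$ by $\beta^{-1}$ shows that $k_{1,s}$ is the Chebyshev polynomial of degree $s-1$ in $k_{1,2}$. The product rule for Chebyshev polynomials now gives (\ref{cg}).
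\epf

\noindent{\it Proof of Theorem \ref{main2}.}\hspace{2ex}
By commutativity we may assume $\ep\le\ep'$. We first construct a quotient of the tensor product with the expected character, and then show that it is the whole product.

Choose $\beta_j\to\beta$ with $\beta_j^2\notin\Q$. By Proposition \ref{kac}(2), we may regard $B=K_{r,s}\otimes K_{r',s'}$ as a fixed superspace. Likewise we identify all the $V_c$ through their monomial bases. Let $Z_j$ be the tensor product at $\beta_j$, with canonical intertwining map $I_j$. By Lemma \ref{generic}, $Z_j$ is a direct sum of Kac modules and their parity reversals. Passing to a subsequence, we may assume that the labels and parities of the summands do not depend on $j$.

Let $Z_j[h]$ be the sum, over these summands, of the subspaces of level $k$ with $h_{r'',s''}(\beta)+k=h$. Its dimension is independent of $j$, and the eigenvalues of $L_0$ on it tend to $h$. A mode of degree $\delta$ maps $Z_j[h]$ to $Z_j[h+\delta]$. The components $I_j^h:B\to Z_j[h]$ are onto.

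Call a sequence in $B$ {\it bounded} if it lies in a finite-dimensional subspace and is bounded there. We claim the following.
\begin{enumerate}
\item[(A)] Let $v_k$ be a mode of degree $\delta$ and let $(b_j)$ be bounded. Then $v_kI_j^h(b_j)=I_j^{h+\delta}(b_j')$ for a bounded sequence $(b_j')$. It lies in a finite-dimensional subspace depending only on $v_k$, $h$ and a finite-dimensional subspace containing $(b_j)$.
\item[(B)] For each $h$ there is a finite-dimensional $\Z_2$-graded subspace $B_h\subset B$ with this property: for every bounded $(b_j)$ there is a bounded $(b_j')$ in $B_h$ with $I_j^h(b_j)=I_j^h(b_j')$.
\end{enumerate}
Both are proved by induction on $h$, which ranges over finitely many sets $h_0+\N/2$. For (A), fix $m,n$ with $m+n=k$. By (\ref{jac}),
$$v_kI_j^h(b)=I_j^{h+\delta}(\Delta_{m,n}(v)b)-\sum_{i\ge1}(-1)^i\binom niv_{k-i}I_j^{h-i}(b).$$
The sum is finite, and $\Delta_{m,n}(v)$ has entries in $\C[\beta^{\pm1}]$. This gives (A).

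For (B), Lemma \ref{nahm} and (\ref{jac}) write $I_j^h(b_j)$ as $I_j^h(e_j)$, with $(e_j)$ bounded in $E_1\otimes E_2$, plus finitely many terms $v_kI_j^{h-\delta}(b_j'')$. Here $(b''_j)$ is bounded and $v_k\in\fn$ is a mode of $\omega$ or $\tau$ of degree $\delta>0$. Only finitely many such modes can contribute for a given $h$. By induction we may take $b_j''\in B_{h-\delta}$, and then (A) gives (B).

Give $B_h$ an inner product for which its even and odd parts are orthogonal. Identify all the $Z_j[h]$ with one Hermitian superspace $Z[h]$ in such a way that each $I_j^h|_{B_h}$ is a coisometry. By (B), the sequence $I_j^h(b)$ is bounded for each $b\in B$. By (A) and (B), each mode gives a bounded sequence of maps $Z[h]\to Z[h+\delta]$. There are countably many matrix entries, so they all converge along a subsequence.

On a given component and a given vector, the identities (\ref{borch}) and (\ref{jac}) involve a number of terms bounded independently of $j$. They therefore pass to the limit. We obtain a $V_c$-module $Z=\coprod_hZ[h]$ with $Z_{[h]}=Z[h]$, and an intertwining map $I:B\to\overline Z$ at $\beta$. Each $I^h|_{B_h}$ is a coisometry, so $I$ is surjective. By Lemma \ref{nahm}, $Z\in\cC_c$. By construction, $[Z]$ is the right side of (\ref{cg}).

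Thus $Z$ is a quotient of $T=K_{r,s}\boxtimes K_{r',s'}$. Put $d=2^{\ep'}rsr's'$. By Lemma \ref{nahm} and Proposition \ref{kac}(1), $T$ is a quotient of a graded free $\cU(\fn)$-module $F$ of rank $d$. The ranks of the modules on the right side of (\ref{cg}) also add up to $d$. So the kernel $R$ of $F\to Z$ satisfies
$$\ch R/\ch\cU(\fn)\to0\quad\mbox{as }z\to1^-,$$
with characters evaluated as in the proof of Theorem \ref{length}.

Suppose that $f\in R$ is homogeneous and nonzero. Its Poincar\'e-Birkhoff-Witt symbol involves only finitely many odd variables, say $k$ of them. The algebra generated by the even variables and the remaining odd variables acts freely on this symbol. Hence $\liminf\ch R/\ch\cU(\fn)\ge2^{-k}$, a contradiction. So $R=0$ and $F\cong T\cong Z$.
\epf

\begin{lemma}\label{spanK}
If $c$ is not minimal, the classes $[K_{r,s}]$ span the Grothendieck group modulo parity.
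\end{lemma}
\pf
For $t\notin\Q$, the simple objects are Kac modules up to parity. Let $t\in\Q_{<0}$. Then $\lambda_{r,s}\ne0$, the $h_{r,s}$ are real, and only finitely many of them exceed a given bound. The simple module of lowest weight $h_{r,s}$ occurs once in $K_{r,s}$, and the other composition factors have larger lowest weights. The assertion follows by descending induction.

In the remaining case we may take $t=p$, an odd positive integer. Since $h_{r,s}$ depends only on $|rp-s|$, it suffices to show that $K_{r,s}$ is simple for $s\le p$. For $r-s$ even this is Proposition \ref{known}(2).

For $r-s$ odd we have $\lambda_{r,s}\ne0$. So all simple Ramond objects are self-dual and $\Pi$-invariant. The product of two of them is a nonzero $\Pi$-invariant Neveu-Schwarz module, so each coefficient of its class is even. For $X=K_{2,1}$ and $s\le p$, Theorem \ref{main2} gives
\begin{equation}\label{xk}
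[X\boxtimes K_{r,s}]=2[K_{r+1,s}]+2[K_{r-1,s}],
\end{equation}
where the modules on the right are simple or zero. Thus $X\boxtimes X$ has length $4$. If $X$ were not simple, this length would be at least $8$. So $X$ is simple. By (\ref{xk}), $K_{1,s}$ is simple and every $K_{r,s}$ has length at most $2$.

Suppose that $r\ge2$ is minimal such that $K_{r,s}$ has length $2$, and put $S=K_{r-1,s}$. The module $X\boxtimes S$ is self-dual and has class $[K_{r,s}]+[K_{r-2,s}]$. Its composition factors are self-dual and have distinct lowest weights. So each simple submodule is also a quotient and splits off, and $X\boxtimes S$ is semisimple. For both composition factors $L$ of $K_{r,s}$ we therefore have
$$\Hom(S,X\boxtimes L)\cong\Hom(X\boxtimes S,L)\ne0.$$
Then $[S]$ occurs at least four times in $[X\boxtimes K_{r,s}]$, contradicting (\ref{xk}).
\epf

Let $c$ be nonminimal and $W\in\cC_c^\ep$. By Lemma \ref{spanK} and Proposition \ref{kac}(1), we can write
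$$\ch W=2^{\ep/2}z^{\ep/16-\lambda_{1,1}^2}P_\ep\sum_\lambda a_\lambda z^{\lambda^2},$$
where the sum is finite and $\lambda$ is taken up to sign. Define
$$N_W(y)=\sum_\lambda a_\lambda\cosh(\lambda y).$$
This function and the sector determine $[W]$. Up to normalization, the passage from $z^{\lambda^2}$ to $\cosh(\lambda y)$ is the Gaussian Fourier transform which describes the modular $S$-transformation of characters. So (\ref{verl}) below is a Verlinde formula.

\begin{thm}\label{main3}
The following conditions are equivalent:
\begin{enumerate}
\item $c$ is not minimal.
\item $\cC_c$ is rigid.
\item $\boxtimes$ is exact in each variable on $\cC_c$.
\item $\ch(W_1\boxtimes W_2)$ depends only on the sectors and characters of $W_1$ and $W_2$.
\end{enumerate}
When they hold, all $C_1$-cofinite Neveu-Schwarz or Ramond modules $W_1,W_2$ satisfy
\begin{equation}\label{verl}
N_{W_1\boxtimes W_2}\,N_{V_c}=N_{W_1}\,N_{W_2}.
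\end{equation}
\end{thm}
\pf
Theorem \ref{rigid} gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4$ is clear.

Let $c$ be minimal. The universal property gives $(V_c/J_c)\boxtimes W=W/J_cW$, where $J_cW$ is spanned by the $v_nw$ with $v\in J_c$. This is nonzero for $W=V_c$. The only simple quotient of $V_c'$ is $J_c'$, of lowest weight $(p-1)(q-1)/2$. The weights in Proposition \ref{known}(4) are at most $(p-2)(q-2)/8$, so $J_c'$ is not a $V_c/J_c$-module. Hence $(V_c/J_c)\boxtimes V_c'=0$. Since $\ch V_c=\ch V_c'$, condition 4 fails.

When the conditions hold, both sides of (\ref{verl}) are bilinear in $[W_1]$ and $[W_2]$. By Lemma \ref{spanK} it suffices to consider Kac modules. For these,
$$N_{K_{r,s}}=-2^{1+\ep/2}\sinh\frac{r\beta y}{\sqrt8}\,\sinh\frac{sy}{\sqrt8\,\beta}.$$
So $N_{K_{r,s}}/N_{V_c}$ is $2^{\ep/2}$ times the product of two $\mathfrak{sl}_2$-characters, of dimensions $r$ and $s$. Thus (\ref{verl}) is equivalent to (\ref{cg}).
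\epf

\section{Appendix: An example}

We use (\ref{verl}) to compute a nonsemisimple product involving the Ramond sector. Take $t=3$, so that $c=-5/2$ and $\lambda_{r,s}=(3r-s)/\sqrt{24}$. The Ramond modules $X=K_{2,1}$ and $Y=K_{1,2}$ and the Neveu-Schwarz module $S=K_{1,3}$ are simple. Their lowest weights are $15/16$, $-1/16$ and $-1/6$. Writing $\langle a\rangle=\cosh(ay/\sqrt{24})$, we have
\begin{gather*}
N_{V_c}=\langle2\rangle-\langle4\rangle,\qquad N_S=\langle0\rangle-\langle6\rangle,\\
N_Y=\sqrt2\,(\langle1\rangle-\langle5\rangle),\qquad N_X=\sqrt2\,(\langle5\rangle-\langle7\rangle).
\end{gather*}
Since $2\langle a\rangle\langle b\rangle=\langle a+b\rangle+\langle a-b\rangle$,
$$N_YN_S=\frac{3\langle1\rangle-3\langle5\rangle-\langle7\rangle+\langle11\rangle}{\sqrt2}=N_{V_c}(2N_Y+N_X).$$
Therefore $[Y\boxtimes S]=2[Y]+[X]$.

On the other hand, (\ref{cg}) and $Y\cong\Pi Y$ show that the composition factors of $Y\boxtimes Y$ are $V_c$, $\Pi V_c$, $S$ and $\Pi S$. By rigidity,
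$$\dim\Hom(Y\boxtimes S,Y)=\dim\Hom(S,Y\boxtimes Y)\le1.$$
As $Y$ occurs twice in $Y\boxtimes S$, this product is not semisimple.

\begin{thebibliography}{BMRW}

\bibitem[Ad]{Ad} D. Adamovi\'c, Rationality of Neveu-Schwarz vertex operator superalgebras, {\em Internat. Math. Res. Notices} {\bf 1997}, 865--874.

\bibitem[ALY]{ALY} D. Adamovi\'c, X. Lin and J. Yang, Tensor category of $\Z_2$-orbifold of Heisenberg vertex operator algebra and its applications, arXiv:2604.12120.

\bibitem[As]{As} A. Astashkevich, On the structure of Verma modules over Virasoro and Neveu-Schwarz algebras, {\em Comm. Math. Phys.} {\bf 186} (1997), 531--562.

\bibitem[BFM]{BFM} A. Beilinson, B. Feigin and B. Mazur, Notes on conformal field theory, manuscript, 1991.

\bibitem[BMRW]{BMRW} O. Blondeau-Fournier, P. Mathieu, D. Ridout and S. Wood, Superconformal minimal models and admissible Jack polynomials, {\em Adv. Math.} {\bf 314} (2017), 71--123.

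\bibitem[CRR]{CRR} M. Canagasabey, J. Rasmussen and D. Ridout, Fusion rules for the logarithmic $N=1$ superconformal minimal models I: the Neveu-Schwarz sector, arXiv:1504.03155.

\bibitem[CR]{CR} M. Canagasabey and D. Ridout, Fusion rules for the logarithmic $N=1$ superconformal minimal models II: including the Ramond sector, arXiv:1512.05837.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, {\em Mem. Amer. Math. Soc.} {\bf 295} (2024).

\bibitem[CMOY]{CMOY} T. Creutzig, R. McRae, F. Orosz Hunziker and J. Yang, $N=1$ super Virasoro tensor categories, arXiv:2412.18127.

\bibitem[E]{E} P. Etingof, On Vafa's theorem for tensor categories, {\em Math. Res. Lett.} {\bf 9} (2002), 651--657.

\bibitem[EP]{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in semisimple braided categories, preprint, 2024.

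\bibitem[GK]{GK} M. Gorelik and V. Kac, On simplicity of vacuum modules, {\em Adv. Math.} {\bf 211} (2007), 621--677.

\bibitem[H]{H} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, preprint, 2025.

\bibitem[HM]{HM} Y.-Z. Huang and A. Milas, Intertwining operator superalgebras and vertex tensor categories for superconformal algebras, I, {\em Commun. Contemp. Math.} {\bf 4} (2002), 327--355.

\bibitem[IK]{IK} K. Iohara and Y. Koga, Representation theory of Neveu-Schwarz and Ramond algebras I: Verma modules, {\em Adv. Math.} {\bf 178} (2003), 1--65.

\bibitem[KWak]{KWak} V. Kac and M. Wakimoto, Unitarizable highest weight representations of the Virasoro, Neveu-Schwarz and Ramond algebras, Lecture Notes in Phys. {\bf 261}, Springer, 1986, 345--371.

\bibitem[KWan]{KW} V. Kac and W. Wang, Vertex operator superalgebras and their representations, {\em Contemp. Math.} {\bf 175} (1994), 161--191.

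\bibitem[L1]{L1} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, {\em J. Pure Appl. Alg.} {\bf 96} (1994), 279--297.

\bibitem[L2]{L2} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, {\em Contemp. Math.} {\bf 193} (1996), 203--236.

\bibitem[Mc1]{Mc1} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, {\em Comm. Math. Phys.} {\bf 383} (2021), 1939--2019.

\bibitem[Mc2]{Mc2} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[MN]{MN} R. McRae and C. Negron, Cocompletions for non-abelian vertex tensor categories, arXiv:2606.07987.

\bibitem[Mi1]{Mi1} M. Miyamoto, $C_1$-cofiniteness and fusion products for vertex operator algebras, in: {\em Conformal Field Theories and Tensor Categories}, Springer, 2014, 271--279.

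\bibitem[Mi2]{Mi2} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, {\em Comm. Math. Phys.} {\bf 335} (2015), 1279--1286.

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, {\em Internat. J. Modern Phys.} {\bf B8} (1994), 3693--3702.

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[T]{T} D. Tan, Differential equations for twisted intertwining operators in abelian orbifold conformal field theory, arXiv:2611.16391.

\bibitem[X]{X} S. Xu, $G$-crossed braided tensor categories of twisted modules, arXiv:2610.29130.

\end{thebibliography}
\end{document}
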